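\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage{enumitem}

\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cK{{\mathcal K}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\FF{{\mathbb F}}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\nchn}{\binom{n}{\lfloor n/2\rfloor}}
\newcommand\La{{\rm La}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Counting chains in $P$-free families]{Counting chains in families with a forbidden subposet of given height}
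\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\La(n,P,\#P_k)$ be the largest number of $k$-chains in a family $\cF\subseteq 2^{[n]}$ with no copy of the poset $P$. Balogh, Martin, Nagy and Patk\'os proved that this is $O\left(n\nchn\right)$ when $P$ has height two. We strengthen their theorem as follows.
\begin{itemize}
\item[(i)] For all $k\ge \ell\ge 2$, the largest order of magnitude of $\La(n,P,\#P_k)$ among posets of height $\ell$ is $n^{\min\{k-\ell+1,\,\ell-1\}-(\ell-1)/2}\,\ell^n$. This solves one of their problems.
\item[(ii)] For fixed $s,t\ge 2$, a $K_{s,t}$-free family has at most $\left(\frac{st+s+t-2}{6}+o(1)\right)\ceil{\frac n2}\nchn$ $2$-chains.
\item[(iii)] The coefficient in (ii) is best possible up to a factor that tends to $1$ as $s,t\to\infty$. To prove this, we construct almost perfect packings of bounded multiplicity in the middle layers of $2^{[n]}$.
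\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

A family $\cF$ of subsets of $[n]=\{1,\dots,n\}$ contains a \textit{(weak) copy} of a poset $P$ if some injection $f:P\to\cF$ satisfies $f(p)\subseteq f(p')$ whenever $p\le_P p'$. Otherwise $\cF$ is \textit{$P$-free}. We write $P_k$ for the $k$-element chain. The \textit{height} of $P$ is the size of its longest chain. The poset $K_{s,t}$ is an $s$-element antichain placed completely below a $t$-element antichain, and $K_{2,2}$ is the \textit{butterfly}. Similarly, $K_\ell(s)$ consists of $\ell$ antichains of size $s$, each completely below the next. Every poset $P$ of height at most $\ell$ is a weak subposet of $K_\ell(|P|)$.

The \textit{layer} $\binom{[n]}{m}$ is the family of $m$-element subsets of $[n]$. For $A\subseteq B$ we put $[A,B]=\{X: A\subseteq X\subseteq B\}$. A \textit{full chain} is a maximal chain of $2^{[n]}$.

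The largest size of a $P$-free family was found by Sperner~\cite{S} for $P=P_2$ and by Erd\H os~\cite{E} for all chains. In particular, a $P_{k+1}$-free family has at most $k\nchn$ members. Katona and Tarj\'an~\cite{KT} raised the question for other posets, and Gerbner, Keszegh and Patk\'os~\cite{GKP} proposed counting copies of a second poset instead of single sets. We count chains.

\begin{defn}
$\La(n,P,\#P_k)$ is the largest number of chains $F_1\subsetneq\dots\subsetneq F_k$ in a $P$-free family $\cF\subseteq 2^{[n]}$.
\end{defn}

\subsection{Previous results}

Let
\[
M_\ell(n)=\max_{a_1+\dots+a_\ell=n}\frac{n!}{a_1!\cdots a_\ell!}=\Theta\left(\frac{\ell^n}{n^{(\ell-1)/2}}\right)
\quad\text{and}\quad
E_n=\ceil{\frac n2}\nchn .
\]
Thus $E_n$ is the number of containments between two middle layers. Gerbner and Patk\'os~\cite{GP} showed that $\La(n,P_\ell,\#P_{\ell-1})=M_\ell(n)$. For a general poset, the following is known.

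\begin{theorem}[Gerbner--Methuku--Nagy--Patk\'os--Vizer~\cite{GMNPV}]\label{thm:GMNPV}
Let $P$ have height $\ell$.
\begin{enumerate}[label=(\alph*)]
\item If $\ell>k$, then $\La(n,P,\#P_k)=\Theta(M_{k+1}(n))$.
\item If $\ell\le k$, then $\La(n,P,\#P_k)=O\left(n^{2k-1/2}M_\ell(n)\right)$, and for some poset of height $\ell$ the order of magnitude is $M_\ell(n)$.
\end{enumerate}
\end{theorem}

The polynomial gap in (b) has been closed for height two.

\begin{theorem}[Balogh--Martin--Nagy--Patk\'os~\cite{BMNP}]\label{thm:BMNP}
For fixed $s,t\ge2$ and $k\ge 1$, we have $\La(n,K_{s,t},\#P_k)=O(E_n)$. Moreover, $\La(n,K_{2,2},\#P_2)=E_n$ for $n\ge5$.
\end{theorem}

For $k=2$, their proof bounds the coefficient of $E_n$ by $(s-1)t+o(1)$, and they remark that it can be lowered to $(s-1)(t-1)+o(1)$. The first open problem of~\cite{BMNP} asks for the largest order of magnitude of $\La(n,P,\#P_k)$ when $P$ has height at most $\ell\le k$.

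\subsection{New results}

We solve that problem for every $k$ and $\ell$.

\begin{theorem}\label{thm:height}
Fix $k\ge\ell\ge2$. Every poset $P$ of height at most $\ell$ satisfies
\[
\La(n,P,\#P_k)=O\left(n^{\min\{k-\ell+1,\ \ell-1\}}\cdot M_\ell(n)\right).
\]
This order of magnitude is attained whenever $P$ contains $K_\ell(k)$.
\end{theorem}

So the exponent $2k-1/2$ of Theorem~\ref{thm:GMNPV} is replaced by one that stops growing at $k=2\ell-2$. The case $\ell=2$ is the bound $O(E_n)$ of Theorem~\ref{thm:BMNP}.

Our other results concern the leading coefficient in height two.

\begin{theorem}\label{thm:upper}
For all $s,t\ge2$ and all $n$,
\[
\La(n,K_{s,t},\#P_2)\le \frac{st+s+t-2}{6}\cdot E_n+(s+t)^2\nchn .
\]
\end{theorem}

This coefficient is $1$ for the butterfly and is smaller than $(s-1)(t-1)$ in every other case. For large $s$ and $t$ the gain approaches a factor of $6$, and no larger factor is possible.

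\begin{theorem}\label{thm:lower}
For every $\varepsilon>0$ there is an $s_0$ such that, if each of $s,t$ either equals $2$ or lies between $s_0$ and $n/2$, then
\[
\La(n,K_{s,t},\#P_2)\ge(1-\varepsilon)\,\frac{st+s+t-2}{6}\cdot E_n .
\]
Consequently, as $\min\{s,t\}\to\infty$, uniformly for $n\ge 2\max\{s,t\}$,
\[
\La(n,K_{s,t},\#P_2)=(1+o(1))\,\frac{st}{6}\ceil{\frac n2}\nchn .
\]
\end{theorem}

The lower bound comes from a packing theorem.

\begin{defn}
A family $\cA\subseteq\binom{[n]}{m-1}$ is a \textit{$\lambda$-packing} if no $m$-set contains more than $\lambda$ members of $\cA$. Its \textit{load} is the average number of members contained in an $m$-set, namely $m|\cA|/\binom{n}{m-1}$.
\end{defn}

The load is at most $\lambda$. Graham and Sloane~\cite{GS} split a layer into $n$ $1$-packings according to the sum of the elements modulo $n$. For $m\sim n/2$, the $\lambda$ largest classes form a $\lambda$-packing with load at least $(1/2-o(1))\lambda$. We recover the missing factor of $2$ when $\lambda$ is large.

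\begin{theorem}\label{thm:packing}
For every $\varepsilon>0$ there is a $\lambda_0$ such that, whenever $\lambda_0\le\lambda\le n/2$ and $|m-n/2|\le1$, there is a $\lambda$-packing in $\binom{[n]}{m-1}$ with load at least $(1-\varepsilon)\lambda$.
\end{theorem}

The main point is that $\lambda_0$ does not depend on $n$.

Packings also give the classical lower bounds for families in which each member lies below a bounded number of others~\cite{KT,DK}. Zhan, Lu and Zhao~\cite{ZLZ} recently determined the second-order term in that problem, matching the upper bound of De Bonis and Katona~\cite{DK}. Such families need not contain a whole layer, and we do not see how to deduce Theorem~\ref{thm:packing} from that statement.

Section~\ref{sec:upper} contains the proofs of Theorems~\ref{thm:height} and~\ref{thm:upper}, and Section~\ref{sec:lower} those of Theorems~\ref{thm:lower} and~\ref{thm:packing}. For a fixed pair $(s,t)\ne(2,2)$ we do not determine the exact coefficient; this is discussed in Section~\ref{sec:open}.

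\section{Proofs of Theorems~\ref{thm:height} and~\ref{thm:upper}}\label{sec:upper}

Both proofs build on the critical pairs of~\cite{BMNP}. There, each chain of $\cF$ is charged to one critical pair. We instead spread its weight according to a random maximal chain. We begin with Theorem~\ref{thm:upper}, where this is simplest.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\cF$ be $K_{s,t}$-free. It is $P_{s+t}$-free, so $|\cF|\le(s+t-1)\nchn$. For $X\subseteq[n]$, let $d(X)$ and $u(X)$ be the numbers of members of $\cF$ in $[\emptyset,X]$ and in $[X,[n]]$, respectively.

Let $\cZ$ consist of the sets $X$ with $d(X)\ge s$ and $u(X)\ge t$. Every $X\in\cZ$ belongs to $\cF$ and has $d(X)=s$ and $u(X)=t$, since otherwise we could choose $s+t$ distinct members forming a $K_{s,t}$. As $d$ is strictly increasing on $\cF$, the family $\cZ$ is an antichain. Deleting it from $\cF$ therefore destroys at most $(s+t-2)\nchn$ containments. From now on $\cF$, $d$ and $u$ refer to the remaining family, for which every $X$ has $d(X)\le s-1$ or $u(X)\le t-1$.

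Call $X$ \textit{blue} if $d(X)\le s-1$, and \textit{red} otherwise. The blue sets form a downset, and red sets have $u(X)\le t-1$. At most $(s+t-4)|\cF|$ containments of $\cF$ are monochromatic. Together with the deleted ones, these number at most $(s+t)^2\nchn$.

A pair $G\subset G'$ is \textit{critical} if $G$ is blue, $G'$ is red and $|G'|=|G|+1$. A full chain contains at most one critical pair, and each critical pair lies on $|G|!\,(n-|G|-1)!\ge n!/E_n$ full chains. Hence there are at most $E_n$ critical pairs.

Let $A\subset B$ be members of $\cF$ with $A$ blue and $B$ red. A uniformly random maximal chain of $[A,B]$ contains exactly one critical pair. It contains a given pair with $A\subseteq G\subset G'\subseteq B$ with probability
\[
w=\frac{a!\,b!}{(a+b+1)!},\qquad\text{where } a=|G\setminus A|,\quad b=|B\setminus G'|.
\]
So the number of such pairs $(A,B)$ is the sum of $w$ over all quadruples $(A,G,G',B)$. We have $w\le1/2$ unless $a=b=0$, and $w\le1/6$ if $a,b\ge1$. For a fixed critical pair there are at most $s-1$ choices of $A$, at most one of which has $a=0$. There are at most $t-1$ choices of $B$, at most one of which has $b=0$. The critical pair therefore contributes at most
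\begin{equation}\label{eq:constant}
1+\frac{s-2}{2}+\frac{t-2}{2}+\frac{(s-2)(t-2)}{6}=\frac{st+s+t-2}{6},
\end{equation}
and the theorem follows.
\end{proof}

For larger heights we use a sequence of critical pairs, each defined relative to the previous one.

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Put $r=\min\{k-\ell+1,\ell-1\}$ and let $n$ be large.

\smallskip
\noindent\textit{The lower bound.} Let $d=k-(\ell-1)-r\ge0$, $n'=n-d$ and $m_j=\floor{jn'/\ell}$. For $1\le j\le\ell-1$, let
\[
\cG_j=\begin{cases}\binom{[n']}{m_j}\cup\binom{[n']}{m_j+1}&\text{if }j\le r,\\[2pt] \binom{[n']}{m_j}&\text{if }j>r.\end{cases}
\]
Let $\cF$ be the union of these families together with the $d$ sets $[n'+1],\dots,[n'+d]$.

Suppose that $\cF$ contains $K_\ell(k)$. Each of the $\ell$ levels of this copy has at least $k-d\ge\ell$ members in $\bigcup_j\cG_j$, and hence two in the same $\cG_j$. Two different levels must yield the same $j$. This gives a butterfly in two consecutive layers, which is impossible. So $\cF$ is $K_\ell(k)$-free.

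There are $M_\ell(n')$ chains $A_1\subset\dots\subset A_{\ell-1}$ with $A_j\in\binom{[n']}{m_j}$. Put $A_\ell=[n']$. For each $j\le r$, insert a set $A_j\cup\{x\}$ with $x\in A_{j+1}\setminus A_j$, and then add the $d$ top sets. This produces at least $\floor{n'/\ell}^rM_\ell(n')=\Omega(n^rM_\ell(n))$ different $k$-chains.

\smallskip
\noindent\textit{The upper bound.} Let $\cF$ be $P$-free, and so $K_\ell(s)$-free for $s=|P|$. Given a full chain $\cC=(C_0,\dots,C_n)$, put $G_0'=\emptyset$. Having defined $G'_{j-1}$, let $G'_j$ be the smallest set of $\cC$ such that at least $s$ members $F\in\cF$ satisfy
\[
G'_{j-1}\subsetneq F\subseteq G'_j,
\]
and let $G_j$ be its predecessor on $\cC$. Stop when there is no such set. The number $p$ of steps is at most $\ell-1$, since $\ell$ steps would exhibit a $K_\ell(s)$. We call $\sigma=(G_1,G'_1,\dots,G_p,G'_p)$ the \textit{skeleton} of $\cC$. Put $G_{p+1}=[n]$ and $a_j=|G_j\setminus G'_{j-1}|$ for $1\le j\le p+1$. Skeletons have two properties.
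\begin{enumerate}[label=(S\arabic*)]
\item At most $\binom{\ell s}{k}$ of the $k$-chains of $\cF$ lie on a full chain with skeleton $\sigma$. Indeed, all such full chains are covered by the intervals $[G'_{j-1},G_j]$, $1\le j\le p+1$, and each interval has at most $s$ members of $\cF$.
\item Exactly $a_1!\cdots a_{p+1}!$ full chains have skeleton $\sigma$. Indeed, on any full chain through the sets of $\sigma$, the count in step $j$ is below $s$ at $G_j$ and at least $s$ at $G'_j$, so the procedure returns $\sigma$.
\end{enumerate}

Call $\sigma$ \textit{balanced} if $p=\ell-1$ and every $a_j\ge n/(2\ell)$. In that case $\sum_j a_j=n-\ell+1$. By (S2), the number of balanced skeletons is at most
\begin{equation}\label{eq:balanced}
\frac{n!}{(n-\ell+1)!}\,M_\ell(n-\ell+1)=O\left(n^{\ell-1}M_\ell(n)\right).
\end{equation}

To count the other skeletons, give color $j$ to the elements of $G'_j\setminus G'_{j-1}$ for $j\le p$, and color $p+1$ to the rest of $[n]$. A skeleton is determined by this coloring and the $p$ singletons $G'_j\setminus G_j$. If it is unbalanced, one of the colors $1,\dots,\ell$ is used at most $n/(2\ell)+1$ times. By Hoeffding's inequality, there are at most $\ell^ne^{-\Omega(n)}$ such colorings. So there are $o(M_\ell(n))$ unbalanced skeletons.

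For a $k$-chain $\cK\subseteq\cF$, let $w(\cK,\sigma)$ be the probability that a uniformly random full chain through $\cK$ has skeleton $\sigma$. Put $L=\floor{n/(5\ell)}$. We claim that every balanced $\sigma$ satisfies
\begin{equation}\label{eq:weight}
w(\cK,\sigma)\le L^{-\max\{0,\,2\ell-2-k\}}=L^{r-(\ell-1)} .
\end{equation}

The windows $W_j=\{|G_j|-L,\dots,|G'_j|+L\}$, $1\le j\le\ell-1$, are disjoint subsets of $\{0,\dots,n\}$. Let $k_j$ be the number of members of $\cK$ with size in $W_j$. Condition on all sets $C_i$ of the random chain for which $i$ is not an interior point of a window. The parts of the chain inside the windows are then independent. Each is uniform subject to its two ends and to the members of $\cK$ that it must contain.
\begin{itemize}
\item If $k_j=0$, then $C_{|G_j|}$ is uniform on $\binom{2L+1}{L}\ge L^2$ sets. It equals $G_j$ with probability at most $L^{-2}$.
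\item If $k_j=1$, then the step from size $|G_j|$ to size $|G'_j|$ lies between that member of $\cK$ and an end of the window. This stretch has more than $L$ steps, and its elements are added in uniformly random order. So the step adds the element of $G'_j\setminus G_j$ with probability at most $L^{-1}$.
\end{itemize}
Therefore $w(\cK,\sigma)\le\prod_j L^{-\max\{0,\,2-k_j\}}$. As $\sum_jk_j\le k$, this proves~\eqref{eq:weight}.

The number of $k$-chains in $\cF$ is $\sum_\sigma\sum_\cK w(\cK,\sigma)$. By (S1), \eqref{eq:balanced} and~\eqref{eq:weight}, this is at most
\[
\binom{\ell s}{k}\Big(L^{r-(\ell-1)}\cdot O\left(n^{\ell-1}M_\ell(n)\right)+o(M_\ell(n))\Big)=O\left(n^rM_\ell(n)\right).\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:packing}}\label{sec:lower}

We first turn packings into $K_{s,t}$-free families.

\begin{lemma}\label{lem:four}
Let $m=\floor{n/2}$. Suppose there are an $(s-2)$-packing in $\binom{[n]}{m-1}$ with load $\alpha$ and a $(t-2)$-packing in $\binom{[n]}{n-m-2}$ with load $\beta$. Then
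\[
\La(n,K_{s,t},\#P_2)\ge\left(1+\frac\alpha2+\frac\beta2+\frac{\alpha\beta}{6}\right)E_n .
\]
\end{lemma}

\begin{proof}
Let $\cA$ be the first packing. Obtain $\cB\subseteq\binom{[n]}{m+2}$ from the second by taking complements and applying a uniformly random permutation of $[n]$. Put
\[
\cF=\cA\cup\binom{[n]}{m}\cup\binom{[n]}{m+1}\cup\cB .
\]
An $m$-set contains at most $s-1$ members of $\cF$, so the union of any $s$ members has size at least $m+1$. Likewise, the intersection of any $t$ members has size at most $m$. Hence $\cF$ is $K_{s,t}$-free.

Let $a(G)$ count the members of $\cA$ below an $m$-set $G$, and let $b(G')$ count the members of $\cB$ above an $(m+1)$-set $G'$. Intervals of length two and three have $2$ and $6$ maximal chains, respectively. So the number of containments between a member of size at most $m$ and a member of size at least $m+1$ is
\[
\sum_{G\subset G'}\left(1+\frac{a(G)}2+\frac{b(G')}2+\frac{a(G)b(G')}6\right).
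\]
The sum has $E_n$ terms, $a(G)$ has average $\alpha$ over them, and each $b(G')$ has expectation $\beta$. Some permutation therefore gives the stated bound.
\end{proof}

Our packings will be unions of color classes of the following coloring. We write $X-x$ for $X\setminus\{x\}$.

\begin{lemma}\label{lem:coloring}
For every $\delta>0$ there is a $\mu_0$ such that the following holds for all large $n$. There are a positive integer $\mu\le\mu_0$, a set $\Gamma$ with $\mu|\Gamma|\le(1+\delta)n/2$, a map $h:2^{[n]}\to\Gamma$ and a family $\cD\subseteq2^{[n]}$ with $|\cD|\ge(1-1/n)2^n$, such that for all $X\subseteq[n]$ and $g\in\Gamma$,
\[
\big|\{x\in X:\ X-x\in\cD,\ h(X-x)=g\}\big|\le\mu .
\]
\end{lemma}

Here is the idea. Split $[n]$ into blocks of bounded size, label the blocks by distinct elements of an abelian group, and color $X$ by the sum of the labels of its elements. Two deletions then give the same color only if they come from the same block, and $X$ usually occupies about half of a block. However, a constant proportion of the blocks are too full. We redirect the surplus deletions to spare labels, using a tree to pass them upwards when too many compete for one label. The deletions that change the redirection itself must also be controlled, and we arrange that their colors almost reveal how high in the tree the change reaches.

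The linear part of the coloring follows Graham and Sloane~\cite{GS}, and the use of block parities is familiar from product constructions of codes such as that of Phelps~\cite{Ph}. The sets $D_i$ below contain a translate of every pair; they are simple examples of the universal sets of Alon, Bukh and Sudakov~\cite{ABS}.

\begin{proof}[Proof of Lemma~\ref{lem:coloring}]
Fix an integer $R\ge10$ that is large in terms of $\delta$.

\smallskip
\noindent\textit{Step 1: the group and the trees.}
Let $q$ be the power of $4$ with $n/(64R^4)<q\le n/(16R^4)$. Put $S_H=\sum_{i=1}^H(R+i)$, and take the largest $H$ with $S_H\le\log_4q$. Then $H=\Theta(\sqrt{\log n})$ and $\log_4q<S_{H+1}\le2S_H$. So we can choose integers $e_1,\dots,e_H$ with
\[
R+i\le e_i\le2(R+i)\qquad\text{and}\qquad e_1+\dots+e_H=\log_4q .
\]
Let $\Gamma_i=\FF_2^{e_i}\times\FF_2^{e_i}$ and $\Gamma=\Gamma_1\times\dots\times\Gamma_H$, so that $|\Gamma|=q$. Partition $\Gamma_i$ into
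\begin{itemize}
\item the set $D_i=\{(y,y'): y=0\text{ or }y'=0\}$,
\item four \textit{spare} elements $z_{i,1},\dots,z_{i,4}$, and
\item the set $\Lambda_i$ of all remaining elements.
\end{itemize}
Then $|\Lambda_i|\ge(1-3\cdot2^{-e_i})|\Gamma_i|$. Hence $N=\prod_i|\Lambda_i|$ satisfies $(1-3\cdot2^{-R})q\le N\le q$.

For each two-element set $Y=\{(y_1,y_1'),(y_2,y_2')\}\subseteq\Lambda_i$, listed in some fixed order, let $\psi(Y)=(y_1,y_2')$. Then
\begin{equation}\label{eq:psi}
c+\psi(Y)\in D_i\qquad\text{for both } c\in Y.
\end{equation}
Put $\psi(Y)=0$ if $|Y|\le1$.

Take four rooted trees, numbered $1,\dots,4$, with leaves at height $0$ and roots at height $H$. The children of each vertex at height $i\ge1$ are labeled bijectively by $\Lambda_i$, and we identify them with their labels. Each tree has $N$ leaves. Partition $[n]$ into $4RN$ \textit{cells} of size at most $b=\ceil{n/(4RN)}$, and attach $R$ cells to each leaf. Note that $4R^3\le b\le32R^3$. Finally, put
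\[
T=\ceil{\left(\frac12+\frac1R\right)b}\qquad\text{and}\qquad\mu=(4R+48)T .
\]
Then $\mu$ is bounded in terms of $R$, and $\mu q=(1+O(1/R))\,n/2\le(1+\delta)n/2$.

\smallskip
\noindent\textit{Step 2: the coloring.}
The following notions depend on a set $X\subseteq[n]$. A leaf is \textit{marked} if one of its cells contains at least $T$ elements of $X$. For an inner vertex $v$, let $Y_v$ be its set of marked children. Call $v$ \textit{marked} if $|Y_v|\ge2$, and \textit{crowded} if $|Y_v|\ge3$. Deleting elements from $X$ never creates a mark.

Every vertex $v$ carries two bits $\pi_v,\rho_v\in\FF_2$. The bit $\pi_v$ is the parity of the number of elements of $X$ in the cells of the subtree rooted at $v$. For a leaf, let
\[
\rho_v=\sum_{Q\text{ a cell of }v}\max\{0,\,|X\cap Q|-T\}\pmod 2 .
\]
For an inner vertex, let $\rho_v$ be the sum of $\rho_c$ over its children $c$ if $v$ is crowded, and let $\rho_v=0$ otherwise. If $\rho_v\ne0$, then $v$ is either crowded or a leaf with more than $T$ elements of $X$ in some cell. Consequently:
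\begin{itemize}
\item[($*$)] If $\rho_v\ne0$, then $v$ is marked, and it stays marked when any one element is deleted from $X$.
\end{itemize}

For a vertex $v$ at height $i\ge1$ in tree $\tau$, define $h_v\in\Gamma_i$ by
\[
h_v=\begin{cases}
\sum_c\pi_c\,c&\text{if $v$ is crowded},\\[3pt]
\sum_c\pi_c\,c+\sum_c\rho_c\,(c+z_{i,\tau})+\psi(Y_v)&\text{otherwise},
\end{cases}
\]
where $c$ runs over the children of $v$. The $i$th coordinate of $h(X)$ is the sum of $h_v$ over all vertices at height $i$ in the four trees. Let $\cD$ consist of the sets for which no root is marked.

\smallskip
\noindent\textit{Step 3: the size of $\cD$.}
Choose $X$ uniformly at random. Let $p_i$ be the maximum, over vertices at height $i$, of the probability of being marked. Hoeffding's inequality gives $p_0\le Re^{-2b/R^2}\le Re^{-8R}$. Different children of a vertex are marked independently, so
\[
p_i\le|\Lambda_i|^2p_{i-1}^2\le2^{8(R+i)}p_{i-1}^2 .
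\]
Thus $\eta_i=2^{8(R+i+2)}p_i$ satisfies $\eta_i\le\eta_{i-1}^2$, while $\eta_0\le R\,2^{16-3R}\le1/2$. It follows that $\Pr(X\notin\cD)\le4\cdot2^{-2^H}\le1/n$ for large $n$.

\smallskip
\noindent\textit{Step 4: the effect of one deletion.}
Fix any $X\subseteq[n]$, and let $x\in X$ satisfy $X-x\in\cD$. Unless we say otherwise, ``marked'', ``crowded'' and $Y_v$ refer to $X$. Put
\[
\Delta(x)=h(X)+h(X-x)=(\Delta_1,\dots,\Delta_H).
\]
Let $x$ lie in a cell of the leaf $v_0$ of tree $\tau$. Let $v_0,v_1,\dots,v_H$ be the path to the root, and let $c_i\in\Lambda_i$ be the label of $v_{i-1}$. Deleting $x$ affects only the vertices of this path, and it flips every $\pi_{v_i}$. The root $v_H$ is not crowded, because it is unmarked for $X-x$.

The vertices that lose their marks form an initial segment $v_0,\dots,v_{a-1}$, where $0\le a=a(x)\le H+1$. By ($*$), their bits $\rho$ are zero both before and after the deletion. We claim the following for $1\le i\le H$.
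\begin{enumerate}[label=(\roman*)]
\item If $i<a$, then $|Y_{v_i}|=2$ and $\Delta_i=c_i+\psi(Y_{v_i})\in D_i$.
\item If $i=a$, then either $\Delta_i=c_i$, or $|Y_{v_i}|=3$ and $c_i\in Y_{v_i}$.
\item For $i>a$ we have $\Delta_i=c_i$, with at most one exceptional index $i$. At an exceptional index, $\Delta_i=z_{i,\tau}$, $|Y_{v_i}|\le2$ and $c_i\in Y_{v_i}$.
\end{enumerate}

For (i), the number of marked children of $v_i$ drops from two to one, and no child changes its bit $\rho$. The definition of $h_{v_i}$ and~\eqref{eq:psi} give the claim.

For (ii), the child $c_i$ loses its mark but $v_i$ does not lose a mark, so $c_i\in Y_{v_i}$ and $|Y_{v_i}|\ne2$. Again no child changes its bit $\rho$. If $|Y_{v_i}|=1$, then the $\psi$ term vanishes before and after the deletion. If $|Y_{v_i}|\ge4$, then $v_i$ is crowded before and after. In both cases $\Delta_i=c_i$.

For (iii), the set $Y_{v_i}$ does not change. If $\rho_{v_{i-1}}$ does not change, then $\Delta_i=c_i$ and $\rho_{v_i}$ does not change. If $\rho_{v_{i-1}}$ changes and $v_i$ is crowded, then $\Delta_i=c_i$ and $\rho_{v_i}$ changes. The exceptional case is that $\rho_{v_{i-1}}$ changes and $v_i$ is not crowded. Then $\Delta_i=c_i+(c_i+z_{i,\tau})=z_{i,\tau}$, and $v_{i-1}$ is marked by ($*$). In this case $\rho_{v_i}$ stays zero, so no larger index is exceptional.

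\smallskip
\noindent\textit{Step 5: counting deletions with the same color.}
Fix $g=(g_1,\dots,g_H)\in\Gamma$. It remains to show that at most $\mu$ of the elements $x$ considered in Step 4 have $\Delta(x)=g$.

First we count those with $a(x)=0$. Call such an $x$ \textit{light} if its cell contains at most $T$ elements of $X$, and \textit{heavy} otherwise.

If $x$ is light, then $\rho_{v_0}$ does not change, so $g=(c_1,\dots,c_H)$. This determines one leaf in each tree, and a leaf has at most $RT$ light elements. So there are at most $4RT$ choices of $x$.

If $x$ is heavy, then $\rho_{v_0}$ changes. Since the root is not crowded, there is an exceptional index. Thus exactly one coordinate of $g$ is spare, and it determines $\tau$. Walking down from the root of tree $\tau$, we have by (iii) at most two choices at the exceptional index and one at every other index. So there are at most $2Rb\le4RT$ choices of $x$.

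The same $g$ cannot arise from both a light and a heavy element, as only the latter give a spare coordinate. Hence at most $4RT$ elements have $a(x)=0$ and $\Delta(x)=g$.

Now we count those with $a(x)\ge1$. Here $v_0$ loses its mark. So exactly one of its cells contains at least $T$ elements of $X$, that cell contains exactly $T$, and $x$ is one of them. Each leaf therefore accounts for at most $T$ such elements.

Let $j\in\{0,\dots,H\}$ be the largest index such that $g_i\in D_i$ for all $i\le j$. By (i) and (iii), we have $a\in\{j,j+1\}$. Choose $a$ and $\tau$, in at most $2\cdot4$ ways, and walk down from the root.
\begin{itemize}
\item At heights $i>a$, the coordinate $g_i$ determines the next vertex, except at one spare coordinate at most. There we have at most two choices.
\item At height $a$, (ii) leaves at most three choices: the members of $Y_{v_a}$ if $|Y_{v_a}|=3$, and $g_a$ otherwise.
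\item At heights $i<a$, we already know $v_i$, and (i) forces $c_i=g_i+\psi(Y_{v_i})$.
\end{itemize}
This gives at most $48$ leaves, and so at most $48T$ elements. The total is at most $4RT+48T=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Apply Lemma~\ref{lem:coloring} with $\delta=\varepsilon/2$. Since $n\ge2\lambda_0$, we may assume that $n$ is large. At most $2^n/n=O(n^{-1/2})\binom{n}{m-1}$ sets lie outside $\cD$. Split $\cD\cap\binom{[n]}{m-1}$ according to the value of $h$, and let $\cA$ be the union of the $\min\{|\Gamma|,\floor{\lambda/\mu}\}$ largest classes. Each class is a $\mu$-packing, so $\cA$ is a $\lambda$-packing. Using $\lambda\le n/2$, we obtain
\[
\frac{|\cA|}{\binom{n}{m-1}}\ge\left(1-O(n^{-1/2})\right)\left(1-\frac{\mu_0}{\lambda}\right)\frac{2\lambda}{(1+\delta)n}.
\]
As $m\ge n/2-1$, the load is at least $(1-\varepsilon)\lambda$ once $\lambda_0$ is large enough.
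\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $s=t=2$, two middle layers suffice. Otherwise, take $\lambda_0$ from Theorem~\ref{thm:packing} applied with $\varepsilon/2$, and let $s_0=\lambda_0+2$. Both $\floor{n/2}$ and $n-\floor{n/2}-1$ are within $1$ of $n/2$. So Lemma~\ref{lem:four} applies with
\[
\alpha\ge(1-\varepsilon/2)(s-2)\qquad\text{and}\qquad\beta\ge(1-\varepsilon/2)(t-2),
\]
where we use the empty packing if $s$ or $t$ equals $2$. The lower bound now follows from the identity~\eqref{eq:constant}.

If $s,t\le n/2$, then $(s+t)^2\le2n\cdot st/\min\{s,t\}$. So the second term in Theorem~\ref{thm:upper} is $o(st\,E_n)$ as $\min\{s,t\}\to\infty$, which gives the asymptotic formula.
\end{proof}

\section{Open problems}\label{sec:open}

For small $s$ and $t$, the Graham--Sloane packings can be used in Lemma~\ref{lem:four}. Together with Theorem~\ref{thm:upper}, this gives for all fixed $s,t\ge2$
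\[
\frac{(s+4)(t+4)-12}{24}-o(1)\le\frac{\La(n,K_{s,t},\#P_2)}{E_n}\le\frac{st+s+t-2}{6}+o(1).
\]
For example, the coefficient for $K_{2,3}$ lies between $5/4$ and $3/2$.

\begin{problem}
Is Theorem~\ref{thm:upper} asymptotically sharp for every fixed pair $s,t$?
\end{problem}

The answer is yes if the layers in Theorem~\ref{thm:packing} have $1$-packings with load $1-o(1)$. Indeed, the union of $\lambda$ randomly permuted copies would then be a $\lambda$-packing with expected load $\lambda-o(1)$, and Lemma~\ref{lem:four} would apply. Such a $1$-packing is a constant weight code with minimum distance $4$ and $(2-o(1))\nchn/n$ words. We do not know whether these codes exist.

Theorem~\ref{thm:height} gives the order of magnitude for $K_\ell(s)$ when $s\ge k$. For smaller $s$, our construction may contain the forbidden poset.

\begin{problem}
Determine the order of magnitude of $\La(n,K_\ell(s),\#P_k)$ for $3\le\ell\le k$ and $2\le s<k$.
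\end{problem}

\end{document}
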